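\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xcolor,mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\inline}[1]{\par\medskip\noindent\textbf{#1:}\quad}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A Nearly Tight Lower Bound for Non-Adaptive Radio Broadcast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies deterministic broadcasting in directed radio networks of unknown topology. An algorithm is \emph{non-adaptive} if the rounds in which a node transmits are determined by its label and by the round in which it first hears the message. The fastest published algorithms, due to De Marco and to Czumaj and Davies, are of this kind. They take $O(n\log n\log\log n)$ rounds on $n$ nodes, whereas the best lower bound has been $\Omega(n\log n)$ since 1997. We show that every non-adaptive algorithm needs $\Omega(n\log n\log\log n/\log\log\log n)$ rounds. More generally, for networks of in-degree at most $\Delta$, where $\exp((\ln\ln n)^2)\le\Delta\le n$, we prove a lower bound within a factor $O(\log\log\log\Delta)$ of the known upper bound $O(n\log n\log\log\Delta)$.

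The proof constructs sparse sets of nodes that block the message for a long time and also control when their own later members are informed. For adaptive algorithms, the existence of an $O(n\log n)$ bound remains open.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Broadcasting is the task of delivering a message from one node to all the others. We consider it in the standard model of ad hoc radio networks.

\inline{Radio networks} A radio network is a directed graph on $n$ nodes with distinct labels from $\{1,\dots,n\}$. One node, the \emph{source}, holds a message in round $0$, and every node is reachable from it. Communication proceeds in synchronous rounds. A listening node receives a transmission when exactly one of its in-neighbors transmits. Only \emph{informed} nodes, those that hold the message, may transmit. The nodes know $n$ and an upper bound $\Delta$ on the in-degree, but not the graph. They share a clock, since the round number can be attached to the message.

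\medskip
The first subquadratic deterministic algorithm for this model was given by Chlebus et al.\ \cite{CGGPR}. Chrobak, G\k{a}sieniec and Rytter \cite{CGR} reduced the time to $O(n\log^2 n)$, and Czumaj and Rytter \cite{CR} to $O(n\log^2 D)$, where $D$ is the eccentricity of the source. De Marco \cite{DM} then obtained $O(n\log n\log\log n)$. Czumaj and Davies \cite{CD} refined this to $O(n\log D\log\log(D\Delta/n))$ when upper bounds $D$ and $\Delta$ are known. The best lower bounds are $\Omega(n\log n)$, by Bruschi and Del Pinto \cite{BD}, and $\Omega(n\log D)$, by Clementi, Monti and Silvestri \cite{CMS}. Closing the doubly logarithmic gap is posed as an open problem in \cite{CD}.

The algorithms of \cite{DM,CD} rest on combinatorial tables, called transmission matrices and block synchronizers, in which a newly informed node looks up its schedule. The following definition covers all algorithms of this form.

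\inline{Non-adaptive algorithms} A non-adaptive algorithm specifies, for every label $x$ and every round $s$, an arbitrary set $S(x,s)$ of rounds later than $s$. If the node labeled $x$ is first informed in round $s$, then it transmits exactly in the rounds of $S(x,s)$.

\medskip
A schedule may thus depend on the label, the global clock and the time since activation, in any way. (The narrower class of \emph{oblivious} algorithms, whose schedules ignore the activation time, was studied by Kowalski and Pelc \cite{KP}.) We ask the following questions. Can a better table give broadcasting in $O(n\log n)$ rounds? If not, how much of the factor $\log\log n$ is necessary?

\subsection{Our Contribution}

We show that almost all of this factor is necessary.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!25]
\begin{theorem}[Lower Bound]\label{thm:main}
Let $n$ be sufficiently large and let $\exp((\ln\ln n)^2)\le\Delta\le n$. For every non-adaptive algorithm there is an acyclic $n$-node network of in-degree at most $\Delta$ on which broadcasting takes
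\[
\Omega\left(n\log n\cdot\frac{\log\log\Delta}{\log\log\log\Delta}\right)
\]
rounds. In particular, without a degree bound, $\Omega(n\log n\log\log n/\log\log\log n)$ rounds are needed.
\end{theorem}
\end{mdframed}

With $D=n$, the algorithm of \cite{CD} takes $O(n\log n\log\log\Delta)$ rounds. Hence the non-adaptive complexity of broadcasting is $n\log n\,(\log\log\Delta)^{1-o(1)}$ throughout this range of $\Delta$. The theorem leaves two things open. A triply logarithmic factor still separates the bounds. Also, the theorem does not cover algorithms whose schedules depend on later receptions, or on control information other than the clock. It shows that an $O(n\log n)$ algorithm, if one exists, must use one of these.

The lower bounds of \cite{BD,CMS} use layered networks in which the nodes of a layer are informed together. Selective families cross such networks in $O(n\log n)$ rounds, so we need in-neighbors that are informed at many different times. Steady streams of arrivals were used to create congestion by De Marco, Kowalski and Stachowiak \cite{DKS} and by Cai et al.\ \cite{Cai}. Their lower bounds concern randomized protocols on a single channel without a global clock, and the adversary wakes stations at will. In broadcasting, every arrival must be caused by a successful transmission, and the nodes that cause it count toward $n$.

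Our proof has three ingredients.
\begin{itemize}
\item A well-spread random set of nodes can be enlarged, at small cost and without losing any member, to a set in which no node transmits alone. We prove this using the exponential mechanism of McSherry and Talwar \cite{MT}.
\item There is a range of time scales at which most rounds are either crowded or nearly empty. This is a weighted form of the counting behind the core graph of Attali, Parter, Peleg and Solomon \cite{APPS}. There, for any set of leaves of a complete binary tree, the subtrees containing exactly one of them have total size at most twice the number of leaves of the tree. Our tree has time scales as its leaves.
\item A blocking set can be made to let the message through in chosen rounds, and so inform its own later members. Almost all the nodes that would otherwise be needed to time the arrivals can then be discarded.
\end{itemize}
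Apart from standard probability inequalities, the proof is self-contained.

\subsection{Organization}

Section~\ref{sec:prel} fixes the parameters and defines the cost of delaying the message. Section~\ref{sec:complete} shows how to enlarge random sets. Section~\ref{sec:delay}, the main part of the paper, constructs a long delay of small cost. Section~\ref{sec:final} concatenates such delays to prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prel}

\subsection{Parameters and Notation}

Intervals are sets of integers. Put
\[
\ell=\lceil\ln n\rceil,\qquad N=\lfloor\Delta^{1/50}\rfloor,\qquad
H=\left\lfloor\frac{\ln\ln N}{100\ln\ln\ln N}\right\rfloor,
\]
\[
F=H^{10},\qquad B=\ell^{F^H},\qquad M=H^3,\qquad d_i=NB^{10i},\qquad K=d_{M+2}.
\]
Our goal is a lower bound of $\Omega(nH\ell)$. We have $F^H\le(\ln N)^{1/10}$ and $\ln\ell=O(\sqrt{\ln N})$. Therefore
\begin{equation}\label{eq:sizes}
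H\to\infty,\qquad H=\ell^{o(1)},\qquad \ell=B^{o(1)},\qquad B=N^{o(1)},\qquad K=N^{1+o(1)}\le\Delta^{1/40}.
\end{equation}
We use \eqref{eq:sizes} without comment. All estimates are uniform in the algorithm.

Until Section~\ref{sec:final}, we work with $K$ consecutive \emph{rounds} $0,\dots,K-1$ and a terminal time $K$. For each round $s$ we are given a set $V_s$ of $\nu=\lfloor n/(2K)\rfloor\ge n^{0.9}$ nodes, which are said to be \emph{born} at $s$. These sets are disjoint, and $V$ is their union. Each $v\in V_s$ has an arbitrary set $S_v\subseteq(s,K)$ of rounds in which it transmits. For $X\subseteq V$, write $X(t)=\{v\in X: t\in S_v\}$.

\subsection{Gates and Systems}

A nonempty set $X\subseteq V$ \emph{opens} in the first round $t$ with $|X(t)|=1$, or at $K$ if there is no such round. A \emph{gate for $t$} is a nonempty set of nodes born before $t$ that opens at $t$. If $X$ opens at $t$, then its nodes born before $t$ form a gate for $t$.

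A \emph{system from $s$ to $t$} consists of a set $Z$ of times with minimum $s$ and maximum $t$, together with a gate for each time in $Z\setminus\{s\}$. All nodes of these gates must be born at times in $Z$. The \emph{cost} of the system is the number of distinct nodes in its gates. Let $c(s,t)$ be the least cost of a system from $s$ to $t$, or $\infty$ if there is none.

\begin{observation}\label{obs:basic}
\begin{enumerate}
\item[(a)] $c(s,t')\le c(s,t)+c(t,t')$ for $s\le t\le t'$.
\item[(b)] A gate for $t$ whose nodes are born in $[s,t)$ contains a gate for $t$ of size at most $2(t-s)$.
\item[(c)] For every $s<K$ there is $t\ge\min\{K,s+\ell\}$ with $c(s,t)\le2$.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), unite the two systems. For (b), keep two transmitters of each round before $t$ in which the gate has any, and keep the transmitter of round $t$ (an arbitrary node if $t=K$). For (c), note that $\nu>2^\ell$, so two nodes of $V_s$ behave identically in $(s,s+\ell]$. These two nodes form the gate.
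\end{proof}

Let $\beta=50/(H\ell)$, and let $s^*$ be the largest $t\in[s,K]$ with $c(s,t)\le\beta(t-s)$. Observation~\ref{obs:basic}(a) gives
\begin{equation}\label{eq:closed}
c(s^*,t)>\beta(t-s^*)\qquad\text{for all } t\in(s^*,K].
\end{equation}

\section{From Random Sets to Blocking Sets}\label{sec:complete}

Let $U\subseteq V$. A \emph{spread list} over $U$ is a sequence $v_1,\dots,v_L$ of $L\le K$ independent random elements of $U\cup\{\bot\}$ such that $\Pr[v_i=v]\le2n^{-1/2}$ for every $i$ and every node $v$. We write $A$ for the set of nodes in the list. The probability that some node appears twice is $O(K^2n^{-1/2})$.

Let $T$ be a set of rounds with weights $p_t\in[0,1]$, and let $p(T)=\sum_{t\in T}p_t$. We call $U$ \emph{light} if
\[
\prod_{t\in T\cap S_v}p_t\ \ge\ e^{-\ell/10}\qquad\text{for every } v\in U.
\]
If all weights are $1$, then every set is light.

\begin{lemma}\label{lem:even}
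Let $U$ be light, and take a spread list over $U$. With probability $1-o(1)$ there is a set $X$ such that $A\subseteq X\subseteq U$, $|X(t)|$ is even for all $t\in T$, and $|X|\le2L+20+20p(T)/\ell$.
\end{lemma}
\begin{proof}
Let $h(v)\in\mathbb{F}_2^T$ be the indicator vector of $S_v\cap T$, and let $h(\bot)=0$. For each $z$ in the span of $\{h(v):v\in U\}$, fix a smallest set $R(z)\subseteq U$ whose vectors sum to $z$. These vectors are linearly independent, so $|R(z)|\le K$. Define
\[
\pi(z)=e^{-\ell|R(z)|/10}\prod_{t:\,z_t=1}p_t .
\]
Adding $h(v)$ to $z$ changes $|R(z)|$ by at most $1$. By lightness, it changes the product by a factor of at most $e^{\ell/10}$. Hence
\begin{equation}\label{eq:smooth}
\pi(z+h(v))\le e^{\ell/5}\pi(z)\qquad\text{for all } v\in U.
\end{equation}
Draw $\xi$ from the span with probability proportional to $\pi$, independently of the list. Since $\pi(0)=1$,
\[
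\Pr\bigl[|R(\xi)|>10+10p(T)/\ell\bigr]\ \le\ e^{-\ell-p(T)}\prod_{t\in T}(1+p_t)\ \le\ e^{-\ell}.
\]

Put $\eta=\xi+\sum_ih(v_i)$. Fix $i$, and condition on the other entries of the list. Let $y$ be the sum of their vectors. By \eqref{eq:smooth},
\begin{align*}
\Pr[v_i\in R(\eta)]&=\sum_{v\in U}\Pr[v_i=v]\sum_{z:\,v\in R(z)}\Pr[\xi=z+y+h(v)]\\
&\le2n^{-1/2}e^{\ell/5}\sum_z|R(z)|\Pr[\xi=z+y]\ =\ O(Kn^{-3/10}).
\end{align*}
Also $\Pr[v_i\in R(\xi)]\le2Kn^{-1/2}$. Thus, with probability $1-O(K^2n^{-3/10})=1-o(1)$, no node is repeated and $A$ is disjoint from $R(\xi)\cup R(\eta)$. In this case $X=A\cup(R(\xi)\mathbin{\triangle}R(\eta))$ has vector sum $0$. Since $|R(\eta)|\le L+|R(\xi)|$, we have $|X|\le2L+2|R(\xi)|$.
\end{proof}

Rounds in which $A$ already has two transmitters need no parity constraint. The set of these rounds depends on $A$, however, so Lemma~\ref{lem:even} cannot be applied to the remaining rounds directly. We use two independent samples, each of which determines the constraints for the other.

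\begin{lemma}\label{lem:block}
Let $U$ be light, take a spread list over $U$, and put $\omega=\sum_{t\in T}p_t\Pr[|A(t)|\le1]$. With probability at least $1/4$ there is a set $X$ such that $A\subseteq X\subseteq U$, $|X(t)|\ne1$ for all $t\in T$, and $|X|\le4L+40+120\omega/\ell$.
\end{lemma}
\begin{proof}
Let $A_1=A$, let $A_2$ be an independent copy, and let $T_i=\{t\in T:|A_i(t)|\le1\}$. With probability at least $1/3$, both $p(T_1)$ and $p(T_2)$ are at most $3\omega$. Condition on $A_2$ and apply Lemma~\ref{lem:even} to obtain $X_1\supseteq A_1$ that is even on $T_2$. Likewise obtain $X_2\supseteq A_2$ that is even on $T_1$. Everything succeeds with probability at least $1/3-o(1)$.

Take $X=X_1\cup X_2$. If $t\in T$ lies outside $T_1\cap T_2$, then $|X(t)|\ge2$. Otherwise $|X_1(t)|$ and $|X_2(t)|$ are both even, so again $|X(t)|\ne1$.
\end{proof}

\section{Bounds on the Cost of a Delay}\label{sec:delay}

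\subsection{Our Framework}

Iterating Observation~\ref{obs:basic}(c) gives $c(0,K)=O(K/\ell)$, which corresponds to the $\Omega(n\log n)$ bound. In this section we save a factor of $H$.

\begin{theorem}\label{thm:delay}
$c(0,K)=O(K/(H\ell))$.
\end{theorem}

We start with a chain of times from $0$ to $K$, the \emph{backbone}, which can be traversed at cost $O(K/\ell)$ (Section~\ref{sec:backbone}). We attach to it $O(K/(H\ell))$ random nodes, grouped at a suitable scale (Section~\ref{sec:scale}). We then enlarge these nodes to sets that block the message and are silent in a few chosen rounds. Such a set, together with one more node, yields a gate for a chosen round (Section~\ref{sec:short}). These gates let us bypass all but an $O(1/H)$ fraction of the backbone (Section~\ref{sec:assemble}).

The chosen rounds must meet two conditions. They must lie on the backbone, since otherwise the later birth times, and hence the later schedules, would change. They must also avoid rounds in which too many of the available nodes transmit. The backbone is built to meet every large set of rounds that we may later want to use.

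\subsection{The Backbone}\label{sec:backbone}

A \emph{backbone} is a sequence $0^*=a_0<t_1\le a_1<t_2\le a_2<\cdots$ that ends at $K$ and has $a_i=t_i^*$. The times $a_i$ are its \emph{anchors} and the times $t_i$ are its \emph{entries}. The $i$th \emph{step} goes from $a_{i-1}$ to $t_i$ and has cost $c(a_{i-1},t_i)$. Every anchor satisfies \eqref{eq:closed}.

\begin{lemma}\label{lem:backbone}
Let $\cF$ be a family of at most $e^{\ell B}$ sets of rounds. There are a backbone, an index $j\in[1,M]$ and a set $\cE$ of at most $2K/M$ rounds with the following properties.
\begin{enumerate}
\item[(B1)] Each step is either as in Observation~\ref{obs:basic}(c), or is a \emph{jump}. A jump costs at most $2(M+1)$ times its length, and all jumps together cost at most $K/\ell^2$.
\item[(B2)] Let $Q\in\cF$ satisfy $|Q\setminus\cE|\ge d_jB^2$. If every $t\in Q$ has a gate whose nodes are born at anchors in $[t-d_{j+1}/2,t)$, then $Q$ contains an entry.
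\end{enumerate}
\end{lemma}
\begin{proof}
For every round $t$ and every \emph{level} $i\in[1,M+1]$, mark the pair $(t,i)$ independently with probability $1/(d_i\ell^3)$. Start with the current anchor $a=0^*$. For $u=-K,\dots,K-1$, perform the following \emph{tick}.
\begin{enumerate}
\item For each level $i$ in turn, examine $t=u+d_i$. If $a<t<K$ and $c(a,t)\le2i(t-a)$, we say that $t$ is \emph{offered at level $i$}. If moreover $(t,i)$ is marked, jump to the entry $t$ and set $a:=t^*$.
\item If now $a=u$, take the step of Observation~\ref{obs:basic}(c) to an entry $t$ and set $a:=t^*$.
\end{enumerate}
During tick $u$ we have $a\ge u$, so a jump of level $i$ has length at most $d_i$. The process ends with $a=K$.

With probability at least $1/2$, the sum of $d_i$ over all marked pairs is at most $2(M+1)K/\ell^3$. Next, fix $Q\in\cF$ and $j$, and reveal each mark only when its pair is examined. The probability that at least $d_jB^2$ rounds of $Q$ are offered at levels at most $j$, and none of them becomes an entry, is at most
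\[
\bigl(1-1/(d_j\ell^3)\bigr)^{d_jB^2}\le e^{-B^2/\ell^3}.
\]
Since $Me^{\ell B-B^2/\ell^3}=o(1)$, we can fix marks for which the sum bound holds and none of these events occurs. Property (B1) follows.

Let $\Omega_i$ be the set of rounds offered at some level at most $i$. These sets are nested, so $|\Omega_{j+1}\setminus\Omega_j|\le K/M$ for some $j\in[1,M]$. Let $\cE$ consist of $\Omega_{j+1}\setminus\Omega_j$ and of all rounds within distance $d_i$ of $t'$ for some marked pair $(t',i)$. Then $|\cE|\le2K/M$.

To prove (B2), it suffices to show that a round $t\notin\cE$ with a gate as described belongs to $\Omega_j$. Let $s$ and $s'$ be the first and last birth times in the gate. Let $a$ be the current anchor when $(t,j+1)$ is examined, at tick $u=t-d_{j+1}$.

Suppose that $a>s$. The step leaving $s$ was then made by tick $u<s$, so it was a jump. Its marked pair $(t',i)$ has $t'>s$ and $t'-d_i\le u$. These inequalities give $d_i>d_{j+1}/2>t-t'$ and $t'-t<d_i$. Hence $t\in\cE$, a contradiction.

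So $a\le s$. Any jump between $a$ and $s'$ is made at tick $u$ or later and lands before $t$, so its level is at most $j$. The backbone therefore gives a system from $a$ to $s'$ that contains all intermediate anchors and costs at most $2j(s'-a)$. Adding the gate, reduced by Observation~\ref{obs:basic}(b), gives $c(a,t)\le2(j+1)(t-a)$. Thus $t\in\Omega_{j+1}$, and $t\notin\cE$ implies $t\in\Omega_j$.
\end{proof}

We apply the lemma to a family $\cF$ specified in Section~\ref{sec:timers}, which depends only on the parameters and the sets $V_s$ and $S_v$. Fix the resulting backbone, $j$ and $\cE$. Every jump costs at least $1$, and every other step except the last has length at least $\ell$. Hence a union of $y$ intervals of total length $x$ contains at most
\begin{equation}\label{eq:anchors}
x/\ell+y+1+K/\ell^2
\end{equation}
anchors. In particular, there are at most $2K/\ell$ anchors in all.

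\subsection{Choosing the Scale}\label{sec:scale}

\subsubsection{Cells, Windows and Loads}

For $0\le r\le F^H$, put $m_r=d_jB^3\ell^r$. All these numbers divide $K$. Form a complete $F$-ary tree of height $H$ whose root is the range $[0,F^H]$. The children of a range are its $F$ consecutive subranges of equal length, with neighbors sharing an endpoint.

For a range $I=[r,r']$ of the tree, write $m=m_r$ and $k=m_{r'}$. Then
\[
d_jB^3\le m,\qquad \ell m\le k\le d_jB^4 .
\]
Partition the rounds into consecutive \emph{cells} of length $m$, and also into consecutive \emph{windows} of length $k$. A window has at most $B$ cells. Suppose that in every cell containing anchors, one of them has been chosen as its \emph{representative}. If a cell has $x$ anchors and representative $b$, spread mass $x/H$ uniformly over $V_b$. This defines a measure $\mu$ on $V$ with $\mu(V)\le2K/(H\ell)$.

The \emph{load} $\lambda_t(X)$ of a set $X$ in round $t$ is the mass of those nodes of $X(t)$ that are born in the window containing $t$. Define
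\[
\psi(x)=\min\{1,\sqrt{20H^2x}\},\qquad
\Phi_I=\min_{X\subseteq V}\Bigl(H^2\ell\,\mu(V\setminus X)+\sum_{t=0}^{K-1}\psi(\lambda_t(X))\Bigr).
\]
The function $\psi$ is concave and subadditive, and $0\le\Phi_I\le K$. The minimization splits over the windows. Choose a minimizer $\hat U$ within the support of $\mu$, using a fixed rule in each window, and set $p_t=\psi(\lambda_t(\hat U))$.

\begin{claim}\label{cl:light}
If $v\in\hat U$ is born in the window $W$, then $\prod_{t\in W\cap S_v}p_t\ge e^{-\ell/10}$.
\end{claim}
\begin{proof}
Deleting $v$ from $\hat U$ raises the first term of the objective by $H^2\ell\mu(v)$. For each $t\in W\cap S_v$ with $p_t<1$, concavity shows that the term of $t$ drops by at least $\mu(v)\psi'(\lambda_t(\hat U))=10H^2\mu(v)/p_t$. By minimality, the sum of $1/p_t$ over these rounds is at most $\ell/10$. Now use $\ln(1/p_t)\le1/p_t$.
\end{proof}

\begin{claim}\label{cl:clean}
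For each representative $b$, one can delete at most $N^{-0.05}\nu$ nodes from $\hat U\cap V_b$ so that the remaining set $U_b$ satisfies the following.
\begin{enumerate}
\item[(C1)] For all rounds $t,t'$, the set $U_b(t)\setminus U_b(t')$ is empty or has at least $\sqrt n$ nodes.
\item[(C2)] Call $t$ \emph{thin for $b$} if $|U_b(t)|\le N^{-0.9}\nu$. Every node of $U_b$ transmits in at most $N^{0.2}$ rounds that are thin for $b$.
\end{enumerate}
\end{claim}
\begin{proof}
Following a fixed rule, repeatedly delete a set that violates (C1) or a node that violates (C2). Each pair $(t,t')$ is used at most once, so the first operation deletes at most $K^2\sqrt n$ nodes. A round has at most $N^{-0.9}\nu$ transmitters left when it becomes thin, so the second operation deletes at most $KN^{-1.1}\nu$ nodes. The total is at most $N^{-0.05}\nu$.
\end{proof}

Let $U=\bigcup_bU_b$. Call $b$ \emph{live} if $|U_b|\ge\nu/2$. Since $\Phi_I\le K$, Claim~\ref{cl:clean} gives $\mu(V\setminus U)\le2K/(H^2\ell)$. Consequently,
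\begin{equation}\label{eq:dead}
\text{at most $4K/(H\ell)$ anchors lie in cells whose representative is not live.}
\end{equation}

\subsubsection{A Scale with Few Intermediate Rounds}

Suppose that $I$ is not a leaf. Its $q$th child $I_q$ has cell length $k_{q-1}$ and window length $k_q$, where $m=k_0<k_1<\dots<k_F=k$ and $k_q\ge\ell k_{q-1}$. Relative to a round $t$, a node born at $b<t$ in the same window has \emph{age} $t-b$. Its \emph{band} is the least $q\ge1$ with $t-b\le k_q$. Let $\lambda_{t,q}$ be the contribution of band $q$ to $\lambda_t(U)$, and let $\lambda_{t,0}=0$. Call $t$ \emph{rich} if
\[
\sum_{q=1}^F\min\{1,\lambda_{t,q}\}\ge H^3,
\]
and \emph{poor} otherwise. A rich round has $p_t=1$.

\begin{lemma}\label{lem:scale}
There are a non-leaf range and a choice of representatives for which $\sum_{t\ \mathrm{poor}}p_t\le2K/H$.
\end{lemma}
\begin{proof}
We choose representatives at all scales together. A cell of length $m_0$ picks one of its anchors uniformly at random. A cell of length $m_{r+1}$ picks one of its subcells of length $m_r$, with probability proportional to the number of anchors in it, and inherits its representative. Given the choices up to scale $r$, the expectation of the measure at any larger scale is the measure at scale $r$.

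Fix a non-leaf range $I$ and the choices up to its cell scale. This fixes $U$. We bound $\Phi_{I_q}$ by taking $X=U$ in its definition. By Claim~\ref{cl:clean}, the first term has expectation
\[
H^2\ell\,\mu(V\setminus U)\le H^2\ell\,\mu(V\setminus\hat U)+o(K/H).
\]
Each round that is rich for $I$ contributes at most $1=p_t$.

Now consider a poor round $t$. Its load for $I_q$ involves only bands up to $q$. It involves only bands $q-1$ and $q$, unless $q\ge3$ and $t$ comes at most $k_{q-2}$ rounds after a representative of $I_q$. There are at most $(K/k_{q-1})k_{q-2}\le K/\ell$ such exceptional rounds, and we charge $1$ for each. The load for $I_q$ from bands $q-1$ and $q$ has expectation at most $\lambda_{t,q-1}+\lambda_{t,q}$. By Jensen's inequality and subadditivity, its expected $\psi$-value is at most $\psi(\lambda_{t,q-1})+\psi(\lambda_{t,q})$. Since $\psi(x)=\psi(\min\{1,x\})$ and $t$ is poor, the average of this bound over $q$ is at most $2\psi(H^3/F)=o(1/H)$. Altogether,
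\[
\frac1F\sum_{q=1}^F\E\,\Phi_{I_q}\ \le\ \Phi_I-\sum_{t\ \mathrm{poor}}p_t+\frac KH .
\]

Take expectations and sum along a uniformly random path from the root to a leaf. The values $\Phi$ telescope. Hence the sum of $\sum_{t\ \mathrm{poor}}p_t$ over the $H$ non-leaf ranges of the path has expectation at most $2K$, and the lemma follows.
\end{proof}

From now on we fix the range and the representatives given by Lemma~\ref{lem:scale}.

\subsection{Shortcuts}\label{sec:short}

The shortcuts are built in three stages. We first choose the intervals to be bypassed, then the rounds in which we return to the backbone, and finally the nodes of the gates.

\subsubsection{Gaps and Episodes}

For a set $P$ of representatives, write $U_P=\bigcup_{b\in P}U_b$. A round $t$ is \emph{quiet} for $P$ if $|U_b(t)|\le N^{-0.92}\nu$ for all $b\in P$. It is a \emph{candidate} if it is quiet and $U_P$ contains a gate for $t$.

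Let $g_0=m$ and $g_{i+1}=g_i+\lceil g_i/H\rceil$. Given $P$ and a round $s$, find the first $i$ such that $(s+g_i,s+g_{i+1}]$ contains at least $g_i/H^2$ candidates, and put $g=g_{i+1}$. We call $(s,s+g]$ the \emph{gap} after $s$. The candidates in $(s+g_i,s+g]$ form its \emph{exit set} $Q$. The definition gives the following properties.
\begin{enumerate}
\item[(G1)] $|Q|\ge g/(2H^2)$, and $Q$ lies in the last $2g/H$ rounds of the gap.
\item[(G2)] The interval $(s+m,s+g]$ contains at most $3g/H$ candidates.
\end{enumerate}

We generate disjoint gaps from left to right, starting with $s=-1$. As long as there is a live representative in $(s,K-4k\ell^3]$, let $b_0$ be the first one, let $W$ be its window, and run the following \emph{episode}.
\begin{quote}
Set $P:=\{b_0\}$ and $s:=b_0$. While $s\in W$, do the following. Find the gap $(s,s+g]$ for the current $P$. With probability $1/H$, \emph{keep} the gap and add to $P$ all representatives in $W\cap(s,s+g]$. Otherwise \emph{skip} the gap. In both cases set $s:=s+g$.
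\end{quote}
Each window hosts at most one episode, and each episode has at most $B$ gaps. The next lemma shows that the procedure is well defined.

\begin{lemma}\label{lem:gap}
Every search for a gap succeeds, with $g\le2k\ell^3$.
\end{lemma}
\begin{proof}
Let $\bar g$ be the first $g_i$ that is at least $k\ell^3$. Then $\bar g\le2k\ell^3$ and $s+\bar g<K$. Suppose that no gap of length at most $\bar g$ is found. Then $(s+m,s+\bar g]$ contains at most $\bar g/H$ candidates. Let $T$ consist of these candidates and of $(b_0,s+m]$, so that $|T|\le2\bar g/H$.

For each $b\in P$, draw $\lceil N^{0.95}\rceil$ uniform nodes from $V_b$, replacing those outside $U_b$ by $\bot$. With probability $1-o(1)$, the resulting set $A$ is nonempty, because $b_0$ is live. By a Chernoff bound, with probability $1-o(1)$ it also has at least two transmitters in every round that is not quiet. Lemma~\ref{lem:even}, with all weights $1$, extends such an $A$ to a set $X\subseteq U_P$ that is even on $T$ and has size at most $41\bar g/(H\ell)$.

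Let $X$ open at $t$. If $t\le s+\bar g$, then $t$ is quiet and has a gate in $U_P$. It therefore lies in $T$, contradicting evenness. So $t>s+\bar g$. By (B1), following the backbone from $b_0$ to $\max P$ costs at most $2(M+1)k\le\bar g/(H\ell)$. Adding $X$ gives
\[
c(b_0,t)\le42\bar g/(H\ell)\le\beta(t-b_0).
\]
This contradicts \eqref{eq:closed} for the anchor $b_0$.
\end{proof}

Skipping a gap removes the nodes born in it, and this lowers later loads. From now on, $P$ denotes the final set of an episode. A rich round $t\in W$ is \emph{weak} if $\lambda_t(U_P)<H$ and $t$ lies in a kept gap of the episode or among the first $m$ rounds of one of its skipped gaps.

\begin{lemma}\label{lem:weak}
For some outcome of the random choices, the kept gaps have total length at most $2K/H$ and there are at most $K/H$ weak rounds.
\end{lemma}
\begin{proof}
Each gap is determined before we decide whether to keep it, so the expected total length of the kept gaps is at most $K/H$. By Markov's inequality, it suffices to show that the expected number of weak rounds is $o(K/H)$.

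An episode cuts its window into \emph{pieces}: the part up to and including $b_0$, and the intersections with its gaps. Set aside each round that comes at most $x/\ell$ rounds after the end of a piece of length $x$. At most $K/\ell$ rounds are set aside. For any other round $t\in W$, the ages in a piece that ends before $t$ differ by a factor of less than $\ell+1$. Such a piece meets at most three bands.

Fix a rich round $t$. Give each representative in band $q$ a \emph{score}, equal to its contribution to $\lambda_{t,q}$ divided by $\max\{1,\lambda_{t,q}\}$. Each band has total score at most $1$, and all bands together have score at least $H^3$. The score of $P$ is at most $\lambda_t(U_P)$.

Suppose that $t$ is weak and not set aside. Every piece before the one containing $t$ has score at most $3$. If the piece containing $t$ is kept, its score is less than $H$. If it is skipped, its score is at most $1$, since only band $1$ is involved. Hence the gaps of the episode with score at most $3$ have total score at least $H^3/2$, while the kept ones among them have total score less than $H$.

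Consider a gap of score $w\le3$, and let $\chi$ indicate that it is kept. Given the past,
\[
\E\,e^{-w\chi/3}=1-\frac{1-e^{-w/3}}{H}\le e^{-w/(6H)}.
\]
So the product of $\exp(w/(6H)-w\chi/3)$ over these gaps has expectation at most $1$. In the event just described, this product is at least $\exp(H^2/12-H/3)$. The event therefore has probability $o(1/H)$, as required.
\end{proof}

Fix such an outcome.

\subsubsection{Returning to the Backbone}\label{sec:timers}

For each skipped gap we try to choose an entry in its exit set, called its \emph{timer}. The blocking set of the episode will have to be silent at all its timers. We must make sure that this requirement leaves enough nodes for the other rounds.

Fix an episode, and let $\cQ$ be the union of the exit sets of its skipped gaps. Suppose that a node of $U_b$, with $b\in P$, transmits in a round $x\in\cQ$. Then $b$ already belonged to $P$ when the gap of $x$ was defined, so $x$ is thin for $b$. By (C2),
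\begin{equation}\label{eq:few}
\text{every node of $U_P$ transmits in at most $N^{0.2}$ rounds of $\cQ$.}
\end{equation}

For each $x\in\cQ$, choose by a fixed rule a gate for $x$ in $U_P$. Let $y_x$ be its transmitter in round $x$. Suppose that $y_x$ also transmits in a round $t<x$ that is thin for its birth time. The gate then has another node that transmits at $t$, and this node is silent at $x$. By (C1), we can fix a set $C(x,t)\subseteq U_P(t)\setminus U_P(x)$ of size at least $\sqrt n$. By (C2), each $x$ has at most $N^{0.2}$ such sets.

The \emph{protected sets} are the sets $C(x,t)$ and the sets $U_b(t)$, for $b\in P$ and all rounds $t$. Counted with multiplicity, there are at most $N^{1.2+o(1)}$ of them. A round $x\in\cQ$ \emph{hurts} a protected set $C$ if $|C(x)|>|C|/(2B)$. By \eqref{eq:few}, each protected set is hurt by at most $2BN^{0.2}$ rounds.

\begin{lemma}\label{lem:timers}
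Timers can be chosen for all skipped gaps, except for gaps of total length at most $8K/H$, so that the following holds in every episode.
\begin{enumerate}
\item[(T1)] Each timer hurts at most $N^{0.7}$ protected sets.
\item[(T2)] If $x$ is a timer, then no timer hurts any of the sets $C(x,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Treat the skipped gaps of an episode in order. From the current exit set $Q$, remove every round $x$ that
\begin{itemize}
\item hurts more than $N^{0.7}$ protected sets, or
\item hurts a set $C(x',t)$ of an earlier timer $x'$, or
\item has a set $C(x,t)$ that is hurt by an earlier timer.
\end{itemize}
These rules remove at most $N^{0.7+o(1)}$, $2B^2N^{0.4}$ and $BN^{0.7}$ rounds, respectively. By (G1), $|Q|\ge m/(2H^2)\ge4d_jB^2\ge N$. So the remaining set $Q'$ has size at least $3|Q|/4$. If $Q'$ contains an entry, choose one as the timer. A round $x$ never hurts its own sets $C(x,t)$, so (T1) and (T2) hold.

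We can now specify $\cF$. Given the sets $V_s$ and $S_v$, the set $Q'$ is computed by fixed rules from the following data:
\begin{itemize}
\item the index $j$, the range $I$ and the window $W$;
\item the representative and the number of anchors of each cell of $W$;
\item the time $b_0$ and the decisions to keep or skip in this episode;
\item the index of the current gap and the earlier timers of the episode.
\end{itemize}
No other information about the backbone is used. These data can be encoded by $10B$ integers in $[0,K]$. Let $\cF$ be the family of sets $Q'$ obtained from all such encodings on which the rules are defined. Then $\cF$ does not depend on the backbone, and $|\cF|\le(K+1)^{10B}\le e^{\ell B}$.

Every round of $Q'$ has a gate whose nodes are born at anchors at most $k+2k\ell^3\le d_{j+1}/2$ rounds earlier. If $Q'$ contains no entry, then (B2) gives $|Q'\setminus\cE|<|Q|/4$. The gap then contains at least $|Q|/2\ge g/(4H^2)$ rounds of $\cE$. Since gaps are disjoint, the skipped gaps without a timer have total length at most $4H^2|\cE|\le8K/H$.
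\end{proof}

\subsubsection{Building the Gates}

\begin{lemma}\label{lem:gates}
Every timer has a gate contained in the set $U_P$ of its episode, such that all these gates together contain $O(K/(H\ell))$ distinct nodes.
\end{lemma}
\begin{proof}
Fix an episode with at least one timer, and let $x_{\max}$ be its last timer. Let $U^*$ consist of the nodes of $U_P$ that are silent at all timers of the episode. There are at most $B$ timers, so a protected set that no timer hurts has at least half of its nodes in $U^*$. Call a round $t$ \emph{damaged} if some timer hurts some $U_b(t)$. By (T1), at most $BN^{0.7}$ rounds are damaged.

Let $T$ be the set of rounds in $(b_0,x_{\max}]$ for which $U_P$ contains a gate. Give $t\in T$ the weight $p_t$ if $t\in W$, and the weight $1$ otherwise. By Claim~\ref{cl:light}, $U^*$ is light. Form a spread list over $U^*$ as follows.
\begin{itemize}
\item For each $b\in P$, draw $\lceil\mu(V_b)+N^{0.95}\rceil$ uniform nodes from $V_b$, replacing those outside $U^*$ by $\bot$.
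\item For each timer $x$ and each set $C(x,t)$, draw one uniform node from $C(x,t)\cap U^*$. By (T2), this set has at least $\sqrt n/2$ nodes.
\end{itemize}
The length of the list is $L\le\sum_{b\in P}\mu(V_b)+N^{0.96}\le K$. There are at most $K/k\le K/N$ episodes, so the sum of $4L+40$ over all episodes is $O(K/(H\ell))$.

Next we bound the sum, over all episodes, of the quantity $\omega$ in Lemma~\ref{lem:block}. We charge the full weight to the following rounds of $T$.
\begin{enumerate}
\item Damaged rounds. They number at most $BN^{0.7}K/k$ in total.
\item Candidates of a skipped gap that come after its first $m$ rounds. By (G2), they number at most $3K/H$.
\item Rounds outside $W$ among the first $m$ rounds of a skipped gap. Only the last gap of an episode leaves $W$, so they number at most $mK/k\le K/\ell$.
\item Poor or weak rounds of $W$. By Lemmas~\ref{lem:scale} and~\ref{lem:weak}, their total weight is at most $3K/H$.
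\end{enumerate}
Consider any other $t\in T$. If $t$ comes after the first $m$ rounds of a skipped gap, then its gate uses only representatives that were in $P$ when the gap was defined. As $t$ is not a candidate, it is not quiet. Otherwise $t\in W$, because a kept gap before $x_{\max}$ is not the last gap of the episode. Then $t$ is rich and not weak, so $\lambda_t(U_P)\ge H$.

In both cases $t$ is undamaged, so the number of list entries that transmit at $t$ has mean at least $H/2$. This number is a sum of independent indicators. A Chernoff bound, together with the bound on repetitions, gives $\Pr[|A(t)|\le1]\le1/H$. The values $\omega$ therefore sum to $O(K/H)$.

We also claim that, with probability $1-o(1)$,
\begin{equation}\label{eq:cover}
A(t)\ne\emptyset\qquad\text{for every timer $x$ and every $t<x$ with $t\in S_{y_x}$.}
\end{equation}
Let $y_x$ be born at $b$. If $t$ is thin for $b$, the node drawn from $C(x,t)$ transmits at $t$. Otherwise $|U_b(t)|>N^{-0.9}\nu$. The timers are quiet, so they exclude at most $BN^{-0.92}\nu\le N^{-0.9}\nu/2$ nodes of $U_b$ from $U^*$. Hence all draws from $V_b$ miss $U^*(t)$ with probability at most $\exp(-N^{0.05}/2)$. A union bound proves \eqref{eq:cover}.

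Choose $A$ for which both \eqref{eq:cover} and the conclusion of Lemma~\ref{lem:block} hold, and let $X\supseteq A$ be the resulting set. No round $t\le x_{\max}$ has $|X(t)|=1$, since the first such round would belong to $T$. For a timer $x$, take $y_x$ together with the nodes of $X$ born before $x$. By \eqref{eq:cover}, $y_x$ never transmits alone before $x$. In round $x$ it does, because $X\subseteq U^*$. So this set is a gate for $x$.

The gates of the episode use at most $|X|+B$ nodes. By the bounds on $L$ and $\omega$, the total over all episodes is $O(K/(H\ell))$.
\end{proof}

\subsection{Assembling the System}\label{sec:assemble}

\begin{proof}[Proof of Theorem~\ref{thm:delay}]
For every skipped gap $(s,s+g]$ with a timer $x$, \emph{drop} the anchors in $(s,x)$. All other anchors are \emph{retained}. These include $a_0$, $K$ and the members of every set $P$.

We form a system containing all retained anchors. Reach $a_0$ from $0$ at cost at most $\beta a_0$. Now let $a_i$ be retained, with $i\ge1$. If $a_{i-1}$ is retained, reach $t_i$ by the $i$th step of the backbone. Otherwise $a_{i-1}\in(s,x)$ for a gap with timer $x$. The entry $x$ must be $t_i$, since a later entry would cause $a_i$ to be dropped too. In this case use the gate of Lemma~\ref{lem:gates}, whose nodes are born at retained anchors. In both cases continue from $t_i$ to $a_i$ at cost at most $\beta(a_i-t_i)$.

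By (B1) and Lemma~\ref{lem:gates}, the total cost is at most
\[
\beta K+K/\ell^2+O(K/(H\ell))+2\cdot(\text{number of retained anchors}).
\]

Call a maximal interval of rounds outside all gaps a \emph{waiting period}. There are at most $K/k+1$ waiting periods. Every retained anchor lies in one of the following:
\begin{itemize}
\item a kept gap, or a skipped gap without a timer;
\item the part of a skipped gap from its timer onward;
\item the interval $(K-4k\ell^3,K]$, or the first or last cell meeting a waiting period;
\item a cell whose representative is not live.
\end{itemize}
By Lemmas~\ref{lem:weak} and~\ref{lem:timers} and by (G1), the first three items consist of $O(K/m)$ intervals of total length $O(K/H)$. By \eqref{eq:anchors}, they contain $O(K/(H\ell))$ anchors. The last item is covered by \eqref{eq:dead}. The theorem follows.
\end{proof}

\section{A nearly tight lower bound for non-adaptive broadcast}\label{sec:final}

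\begin{proof}[Proof of Theorem~\ref{thm:main}]
We build the network in stages. Between stages we maintain a nonempty set $G$ of at most $\Delta$ nodes already placed. Initially $G$ consists of the source. Later stages add edges only into new nodes, so they do not affect the nodes already placed. Let $\tau$ be the first round in which exactly one node of $G$ transmits. If there is no such round, give all remaining nodes the in-neighborhood $G$. They are never informed, and we are done.

Otherwise, as long as at least $n/2$ labels are unused, perform the following stage. Choose disjoint sets $V_0,\dots,V_{K-1}$ of $\nu$ unused labels each. For $v\in V_s$, put
\[
S_v=\{t\in(s,K):\ \tau+t\in S(v,\tau+s)\}.
\]
Theorem~\ref{thm:delay} gives a system from $0$ to $K$ with $O(K/(H\ell))$ nodes. Add these nodes to the network, leaving all other labels unused. A node born at $0$ gets the in-neighborhood $G$. A node born at $s>0$ gets the gate for $s$ as its in-neighborhood.

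By induction on $s$, a node born at $s$ is first informed in round $\tau+s$. Since the algorithm is non-adaptive, its transmissions before round $\tau+K$ are then exactly those described by $S_v$. Replace $G$ by the gate for $K$. This increases $\tau$ by at least $K$.

When fewer than $n/2$ labels are unused, give all remaining nodes the in-neighborhood $G$. At least one node remains, since a stage uses at most $K$ labels. The network is acyclic, every node is reachable from the source, and all in-degrees are at most $\Delta$. There were $\Omega(nH\ell/K)$ stages, so broadcasting takes
\[
\Omega(nH\ell)=\Omega\left(n\log n\cdot\frac{\log\log\Delta}{\log\log\log\Delta}\right)
\]
rounds.
\end{proof}

\noindent\textbf{Remark.} Edges into the source do not affect a non-adaptive algorithm. Hence the bound without a degree restriction also holds for strongly connected networks.

\end{document}
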